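# Restricted quantum groups are Hopf algebras: a proof by matrix inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anić and Felder proved that their restricted quantum algebras of general linear and orthogonal type are Hopf algebras graded by the squares of a finite groupoid. We give one short proof for both types, including bijectivity of the antipode. It uses no identity satisfied by the $R$-matrix, so the theorem holds for arbitrary $R$-matrices.

## 1. Known results and what is new

Anić and Felder [AF] define algebras $A_{R,\omega,\omega^*}$ and $A_{R,\omega}$ by generators and relations. They include the restricted elliptic quantum groups $E_\ell(\mathfrak g^{(1)})$ of the Andrews–Baxter–Forrester and Jimbo–Miwa–Okado models. The main theorem [AF, Theorems 5.8 and 5.15] says that they are $\pi^2$-graded Hopf algebras when $R$ is a crossing-symmetric, respectively rotationally invariant, $R$-matrix. Their finite-dimensional representations therefore form a rigid monoidal category [AF, Theorem 2.7].

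The proof in [AF] is the only one I know. It defines the antipode by a formula and checks the relations family by family, using identities among rotated $R$-matrices [AF, 3.4, 3.6, 3.7, 3.11]. To apply it to the lattice models, one must also show that the Yang–Baxter, inversion and crossing identities survive restriction [AF, 4.2–4.6 and Appendix A].

The proof below replaces these checks by one observation: *a scalar matrix that intertwines two invertible matrices intertwines their inverses.* All the defining relations are intertwining relations, so this handles them at once. The gains are as follows.

- No rotations, Yang–Baxter equation, crossing symmetry, inversion relation or theta-function identities are used. The $R$-matrices need not be invertible or related to each other, and the two pairings may be unrelated.
- Both types are treated together, and so are all their quotients by further intertwining relations.
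- The same argument, applied to transposed matrices, constructs the inverse of the antipode.

**Credit.** Obtaining an antipode by inverting a generating matrix is a classical idea. See [MNO, §1] for Yangians, and [DL] and [F, §2] for bilinear forms and FRT algebras. Etingof and Varchenko [EV] use inverses over an algebra and over its opposite to obtain a bijective antipode for dynamical RLL algebras under a rigidity assumption; see also [OS]. Gradings by squares and matrices indexed by paths come from Hayashi's face algebras [H]. For Tannakian treatments see [DT] and [Sh]. The contribution here is the resulting direct proof for the algebras of [AF] and the removal of the hypotheses on $R$. We use only definitions from [AF], and no result from any of these papers.

Section 2 gives the definitions and the statement, and Section 3 is the whole proof. For completeness, Section 4 proves the rigidity theorem by the standard argument. We do not reprove the existence of the vector representations [AF, §6], a separate result that does use the identities for $R$.

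## 2. Definitions and statement

### 2.1. Graded Hopf algebras

Let $\pi$ be a finite groupoid with object set $I$. A *$\pi^2$-graded Hopf algebra* is a vector space $A=\bigoplus_\alpha A_\alpha$, graded by the commutative squares $\alpha$ of $\pi$, with the following structure.

**(G1)** $A$ is an associative algebra in which degrees multiply by vertical stacking. A product $xy$ of homogeneous elements is zero unless they are *stackable*, meaning that the bottom of $x$ is the top of $y$. The unit is $\sum_g e_g$, where $e_g$ has top and bottom $g$ and identity sides.

**(G2)** $(A,\Delta,\epsilon)$ is a coalgebra. The coproduct splits a square into a left and a right square. The counit vanishes on $A_\alpha$ unless the top and bottom of $\alpha$ are identities.

**(G3)** $\Delta$ is multiplicative and $\Delta(e_g)=\sum_{g''\circ g'=g}e_{g'}\otimes e_{g''}$. Also $\epsilon(e_{\mathrm{id}_a})=1$, and $\epsilon(xy)=\epsilon(x)\epsilon(y)$ for stackable $x,y$.

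Put $\mu_a=\sum_{s(g)=a}e_g$ and $\nu_a=\sum_{t(g)=a}e_g$, where $s,t$ denote source and target. Each of these is a family of orthogonal idempotents. If $x$ has corners $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then
$$x=\mu_ax=\nu_bx=x\mu_c=x\nu_d. \tag{1}$$

**(G4)** There is an algebra anti-automorphism $S$ that rotates degrees by $180^\circ$, inverting the four arrows, such that for $x$ as above
$$\sum x_{(1)}S(x_{(2)})=\epsilon(x)\mu_a,\qquad \sum S(x_{(1)})x_{(2)}=\epsilon(x)\nu_d. \tag{2}$$

These are the axioms (H1)–(H7) of [AF], with one clarification. In [AF] the right sides of (2) are written $\eta\circ\sigma'\circ\epsilon$. In the proof of Lemma 5.7 there, this is evaluated on $T_i^j$ as $\delta_{ij}\eta(1)$, with the relevant components of the unit left implicit. Equation (2) makes them explicit and is the usual axiom [DT, §1]. One cannot take $\sigma'$ literally to be supported on all-identity squares: the case $x=e_{\mathrm{id}_a}$ would then force $e_g=0$ for every non-identity $g$, excluding the vector representations.

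### 2.2. Matrix notation

As in [AF, §5], assume until the end of Section 3 that $\pi$ has at most one arrow from any object to any other. Every square lies in one connected component, so the algebras below are direct sums over components. We may therefore assume that $\pi$ is connected. A square is then just four corners, and we write $e_{ab}$ for $e_{a\to b}$. We work over $\mathbb C$; the proof is unchanged over $\mathbb C[p]$.

A *quiver* is a finite set $Q$ with maps $s,t:Q\to I$. A homogeneous basis of a finite-dimensional $\pi$-graded space is a quiver. The tensor product corresponds to the quiver $Q\boxtimes Q'$ of pairs $ii'$ with $t(i)=s(i')$. The unit object corresponds to $I$ with $s=t=\mathrm{id}$.

Matrix entries will be formal power series in finitely many commuting variables. A *scalar* is such a series with complex coefficients. Linear maps act entrywise and coefficientwise.

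A *graded map* $f:Q\to Q'$ is a scalar $Q\times Q'$ matrix with $f_{ij}=0$ unless $s(i)=s(j)$ and $t(i)=t(j)$. Rows index inputs.

A *face matrix* on $Q$ is a $Q\times Q$ matrix $X$ over a graded algebra with
$$\deg X_{ij}=\begin{pmatrix}s(i)&s(j)\\t(i)&t(j)\end{pmatrix}.$$
Face matrices on $Q$ and $Q'$ have a product on $Q\boxtimes Q'$, given by
$$(X\boxtimes Y)_{ii',jj'}=X_{ij}Y_{i'j'}.$$
Its unit is the face matrix $E=(e_{ab})$ on $I$.

Take finitely many *generating matrices*: face matrices $G(z,w)=\sum_{m,n\ge0}G[m,n]z^mw^n$ whose coefficients $G_{ij}[m,n]$ are indeterminates. Let $F$ be the free graded algebra on these indeterminates. Its basis consists of the $e_{ab}$ and the stackable monomials.

A *letter* is a generating matrix with $z,w$ replaced by complex multiples of nonconstant monomials. A *word* is a $\boxtimes$-product of letters, the empty word being $E$. Giving each letter its own variables shows that **the coefficients of the entries of words span $F$**.

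An *intertwining relation* is an equation
$$Xf=fY \tag{3}$$
with $X,Y$ words and $f$ a graded map. Each entry of $Xf-fY$ is homogeneous. Imposing (3) means setting all coefficients of these entries to zero.

We use the spectral notation of [AF, §5.1], where $z=e^{2\pi iu/L}$ and $w=p/z$. Thus $G(u)=G(z,w)$ and $G(u+\lambda)=G(\kappa z,w/\kappa)$, with $\kappa=e^{2\pi i\lambda/L}$. The arguments $u_1$, $u_2$, $u_1-u_2$ stand for $(z_1z_2,w)$, $(z_2,z_1w)$, $(z_1,z_2w)$.

### 2.3. The algebras

A *pairing* is a graded map $\omega:Q\boxtimes Q'\to I$ with entries in $\mathbb C[[z,w]]$. Its Gram matrix is $\Omega_{ij}=\omega_{ij,s(i)}$, extended by zero to noncomposable pairs. So $\Omega_{ij}=0$ unless $s(j)=t(i)$ and $t(j)=s(i)$. The pairing is *nondegenerate* if $\Omega$ is invertible. Its copairing $\sigma:I\to Q'\boxtimes Q$ is then given by $\sigma_{s(j),ji}=(\Omega^{-1})_{ji}$.

For face matrices $X,Y,Z$ on $Q,Q',I$, let $P(X,Y,\omega,Z)$ denote the two relations
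$$(X\boxtimes Y)\,\omega=\omega Z,\qquad \sigma\,(Y\boxtimes X)=Z\sigma .$$

Let $V$ be a finite-dimensional $\pi$-graded space. The generating matrices are $\xi^+$ and $\xi^-$ on $I$, and $T$ on a basis of $V$. In general linear type there is also $T^*$ on a basis of $V^*$. Our $T_{ij}$ is $T_i^j$ in [AF]. The relations of [AF, Definitions 5.2 and 5.12] are the following.

**(R1)** The series $\hat\xi^\pm=\sum_{a,b}\xi^\pm_{ab}$ are mutually inverse and central. That is, for every generating matrix $G$,
$$\xi^\pm(u)\boxtimes\xi^\mp(u)=E,\qquad \xi^\pm(z',w')\boxtimes G(z,w)=G(z,w)\boxtimes\xi^\pm(z',w').$$

**(R2)** The RTT relations
$$\big(G(u_1)\boxtimes H(u_2)\big)R_{GH}=R_{GH}\big(H(u_2)\boxtimes G(u_1)\big)$$
hold for $(G,H)=(T,T)$, and in general linear type also for $(T^*,T^*)$ and $(T^*,T)$. In [AF], the graded maps $R_{GH}$ are the $R$-matrix and its rotations at $u_1-u_2$.

**(R3)** In orthogonal type, which includes the symplectic case,
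$$P\big(T(u+\lambda),T(u),\omega,\xi^+(u)\big).$$
In general linear type,
$$P\big(T(u+\lambda),T^*(u),\omega,\xi^+(u)\big)\quad\text{and}\quad P\big(T^*(u+\lambda),T(u),\omega^*,E\big).$$

All these relations have the form (3). Write $\Omega_*$ for the Gram matrix of $\omega^*$.

**Theorem 1.** *Let the graded maps $R_{GH}$, the nondegenerate pairings $\omega,\omega^*$ and $\lambda\in\mathbb C$ be arbitrary. Let $A=F/J$ be defined by (R1)–(R3), of either type, and any further intertwining relations. Then $A$ is a $\pi^2$-graded Hopf algebra. For every generating matrix $G$,*
$$\Delta(G_{ij})=\sum_kG_{ik}\otimes G_{kj},\qquad \epsilon(G_{ij})=\delta_{ij}. \tag{4}$$
*The antipode satisfies $S(\xi^\pm_{ab})=\xi^\mp_{ba}$ and*
$$S(T(u+\lambda))=\hat\xi^-(u)\,\Omega\,T^*(u)^{\top}\Omega^{-1},\qquad S(T^*(u+\lambda))=\Omega_*\,T(u)^{\top}\Omega_*^{-1}. \tag{5}$$
*In orthogonal type, read $T$ for $T^*$ in the first formula of (5) and omit the second.*

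These are the structure maps of [AF]. So Theorem 1 contains [AF, Theorems 5.8 and 5.15], and it applies to every $E_\ell(\mathfrak g^{(1)})$ directly from its definition.

## 3. Proof of Theorem 1

### Step 1. Coproduct and counit

Define $\Delta$ and $\epsilon$ by (4) on the generating matrices and on $E$. Extend them multiplicatively to stackable monomials, and linearly to $F$. Then (G3) holds in $F$. Formula (4) holds for every word, because only composable pairs $kk'$ contribute to
$$\Delta(X_{ij}Y_{i'j'})=\sum_{k,k'}X_{ik}Y_{i'k'}\otimes X_{kj}Y_{k'j'}.$$
Since the coefficients of words span $F$, this gives (G2).

For a defining relation put $D=Xf-fY$. Then $\epsilon(D)=f-f=0$, and
$$\Delta(D_{ij})=\sum_kX_{ik}\otimes D_{kj}+\sum_lD_{il}\otimes Y_{lj}.$$
The ideal $J$ is spanned by stackable products containing a coefficient of some $D_{ij}$. Hence $\epsilon(J)=0$ and $\Delta(J)\subset F\otimes J+J\otimes F$. So $A$ satisfies (G1)–(G3).

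### Step 2. Inverses

For a face matrix $X$ over $A$, put
$$M=\operatorname{diag}(\mu_{s(i)}),\qquad N=\operatorname{diag}(\nu_{t(i)}).$$
We use these two symbols on every quiver. Call $\bar X$ an *inverse* of $X$ if
$$\deg\bar X_{ij}=\begin{pmatrix}t(j)&t(i)\\s(j)&s(i)\end{pmatrix},\qquad X\bar X=M,\qquad \bar XX=N.$$
The degree of $\bar X_{ij}$ is that of $X_{ij}$ rotated by $180^\circ$. By (1) and the definition of a graded map $f$,
$$MX=X=XN,\qquad N\bar X=\bar X=\bar XM,\qquad Mf=fM,\qquad Nf=fN. \tag{6}$$

**Lemma.** *Let $X,Y$ be face matrices over $A$.*

*(a) If they have inverses $\bar X,\bar Y$, and $Xf=fY$ for a graded map $f$, then $\bar Xf=f\bar Y$.*

*(b) If they have inverses $\bar X,\bar Y$, then $X\boxtimes Y$ has an inverse with entries $\bar Y_{i'j'}\bar X_{ij}$. The matrix $E$ has inverse $E^\top$.*

*(c) If $P(X,Y,\omega,Z)$ holds and $\zeta=\sum_{a,b}Z_{ab}$ is central and invertible, then $X$ has inverse $\zeta^{-1}\Omega Y^\top\Omega^{-1}$.*

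*Proof.* (a) By (6),
$$\bar Xf=\bar XfM=\bar XfY\bar Y=\bar XXf\bar Y=Nf\bar Y=f\bar Y.$$

(b) The degrees stack as required. In the following sums, noncomposable pairs $kk'$ contribute zero, so $k$ and $k'$ may run independently. By (1),
$$\sum_{k,k'}X_{ik}Y_{i'k'}\bar Y_{k'j'}\bar X_{kj}=\delta_{i'j'}\sum_kX_{ik}\,\mu_{t(i)}\,\bar X_{kj}=\delta_{i'j'}\delta_{ij}\,\mu_{s(i)},$$
$$\sum_{k,k'}\bar Y_{i'k'}\bar X_{ik}X_{kj}Y_{k'j'}=\delta_{ij}\sum_{k'}\bar Y_{i'k'}\,\nu_{s(j')}\,Y_{k'j'}=\delta_{ij}\delta_{i'j'}\,\nu_{t(j')}.$$
For $E$, we have $\sum_ce_{ac}e_{bc}=\delta_{ab}\mu_a$ and $\sum_ce_{ca}e_{cb}=\delta_{ab}\nu_b$.

(c) Sum the first relation of $P$ over its column index in $I$, and the second over its row index in $I$. This gives
$$\sum_{k,l}X_{ik}\Omega_{kl}Y_{jl}=\zeta\,\mu_{s(i)}\Omega_{ij},\qquad \sum_{k,l}Y_{lj}(\Omega^{-1})_{lk}X_{ki}=\zeta\,(\Omega^{-1})_{ji}\,\nu_{t(i)}.$$
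These also hold when $ij$, respectively $ji$, is not composable, since both sides then vanish. Thus
$$X\Omega Y^\top=\zeta M\Omega,\qquad Y^\top\Omega^{-1}X=\zeta\,\Omega^{-1}N,$$
which give the two required products. Finally, a nonzero term $\Omega_{ik}Y_{lk}(\Omega^{-1})_{lj}$ has $k$ opposite to $i$ and $l$ opposite to $j$. So it has the required degree, and multiplication by $\zeta^{-1}$ preserves degrees. ∎

### Step 3. The antipode

The relations $\xi^\pm\boxtimes\xi^\mp=E$ are $P(\xi^\pm,\xi^\mp,\mathrm{id},E)$. Together with (R3), this shows:

> $(*)$ Up to the invertible substitution $u\mapsto u+\lambda$, every generating matrix occurs as $X$ in some relation $P(X,Y,\omega,Z)$, and as $Y$ in some such relation. In each case $\zeta$ is $1$ or $\hat\xi^+$.

By Lemma (c), every generating matrix $G$ has an inverse $\bar G$ over $A$. Since $F$ is free and $\bar G$ has the rotated degrees, there is a degree-rotating antihomomorphism
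$$S:F\to A,\qquad S(e_{ab})=e_{ba},\qquad S(G)=\bar G.$$
Substitution of variables preserves inverses. Hence, by Lemma (b), $S(X)$ is an inverse of $X$ for every word $X$. By Lemma (a), $S$ kills $Xf-fY$ for every defining relation. So $S$ descends to $A$.

By (4), the equations
$$XS(X)=M,\qquad S(X)X=N$$
are exactly (2) for the entries of $X$. The coefficients of these entries span $A$, so (2) holds throughout $A$. The formulas for $S$ in Theorem 1 are those of Lemma (c).

### Step 4. Bijectivity

Give $F$ and $A$ the mirror grading, obtained by reflecting every square from left to right. This exchanges $e_{ab}$ with $e_{ba}$, and $\mu_a$ with $\nu_a$. The transposes $G^\top$ are generating face matrices for the mirror grading, and $(X\boxtimes Y)^\top=X^\top\boxtimes Y^\top$.

Since graded maps have scalar entries, transposition turns (3) into the intertwining relation $Y^\top f^\top=f^\top X^\top$. In particular, it turns $P(X,Y,\omega,Z)$ into $P(Y^\top,X^\top,\sigma^\top,Z^\top)$. So $(*)$ holds for the mirror presentation too.

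The construction of Step 3 therefore gives a degree-rotating antihomomorphism $S':A\to A$ such that, for every word $X$,
$$\sum_kX_{ki}\,S'(X_{jk})=\delta_{ij}\,\nu_{s(i)}.$$
Apply $S$. Since $S(\nu_a)=\mu_a$, the result is
$$SS'(X)\,S(X)=M.$$
Multiply on the right by $X$ to get $SS'(X)\,N=MX$. The map $SS'$ preserves degrees, so $SS'(X)$ is a face matrix, and (6) gives $SS'(X)=X$. Thus $SS'=\mathrm{id}$. Exchanging the two gradings gives $S'S=\mathrm{id}$. This proves (G4) and Theorem 1. ∎

## 4. Rigidity

Here $\pi$ is any finite groupoid and the ground field is arbitrary.

**Theorem 2** ([AF, Theorem 2.7]). *The finite-dimensional representations of a $\pi^2$-graded Hopf algebra $A$ form a rigid monoidal category. The forgetful functor to $\pi$-graded vector spaces is faithful and monoidal.*

*Proof.* A representation is a unital left $A$-module $W$, graded by $W_g=e_gW$. The graded tensor product of $W$ and $W'$ is $\Delta(1)(W\otimes W')$. By (G3), $A$ acts on it through $\Delta$, with the correct grading.

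Let $x$ be homogeneous with corners $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The unit object has basis $(1_r)_{r\in I}$, and by (G3) it is a module under $x\cdot1_r=\delta_{rc}\,\epsilon(x)1_a$. Coassociativity and the counit axiom say that the associativity and unit isomorphisms of graded spaces are $A$-linear. This gives the monoidal structure and the faithful monoidal functor.

Let $A$ act on $W^*$ by $(x\phi)(v)=\phi(S(x)v)$. As $S$ is unital and rotates degrees, $S(e_g)=e_{g^{-1}}$, so $W^*$ has the dual grading. The evaluation and coevaluation of graded spaces are
$$\mathrm{ev}(\phi\otimes v)=\sum_r\phi(\nu_rv)\,1_r,\qquad \mathrm{coev}(1_r)=\mu_r|_W\in\operatorname{End}W=W\otimes W^*.$$
They satisfy the zigzag identities, so we need only check that they are $A$-linear.

Every $x_{(1)}$ has bottom left corner $c$, and every $x_{(2)}$ has top right corner $b$. By (1) and (2),
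$$x\cdot\mathrm{coev}(1_r)=\sum x_{(1)}\mu_rS(x_{(2)})|_W=\delta_{rc}\,\epsilon(x)\mu_a|_W=\mathrm{coev}(x\cdot1_r),$$
$$\mathrm{ev}\big(x\cdot(\phi\otimes v)\big)=\sum\phi\big(S(x_{(1)})x_{(2)}v\big)1_b=\epsilon(x)\phi(\nu_dv)1_b=x\cdot\mathrm{ev}(\phi\otimes v).$$
The last equality holds because $\epsilon(x)\ne0$ forces $a=b$ and $c=d$. Hence $W^*$ is a left dual of $W$.

Define ${}^*W$ in the same way using $S^{-1}$. Then $({}^*W)^*=W$ as modules, so ${}^*W$ is a right dual of $W$. ∎
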